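# Drift and Spreading of Particles in Self-Similar Billiards at Any Scaling Factor and their Spectral Interpretation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a dispersing billiard channel with finite horizon whose cells grow by a factor $\mu>1$, which need not be close to one. We prove that (i) the operator that evolves ensembles up to the next cell and rescales them is quasi-compact, (ii) the particle stays at all times within a bounded distance of an exactly self-similar random trajectory issued from the apex, and (iii) the mean position and the variance grow as $t$ and $t^2$, with strictly positive log-periodic prefactors and relative errors $O(t^{-\delta})$. The exponent $\delta$ is controlled by the spectral gap.

## I. INTRODUCTION

The periodic Lorentz gas is the standard example of a mechanical system whose transport law can be derived from chaotic dynamics [1]. Translation invariance reduces it to one cell, and diffusion can then be related to the spectrum of the operator that evolves densities [2]. It is natural to ask what happens under other symmetries.

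Barra, Gilbert and Romo [3] replaced translations by dilations. In their channel each cell is $\mu$ times larger than the previous one. They found numerically that $\langle X\rangle_t\sim t$ and $\langle\Delta X^2\rangle_t\sim t^2$. They also showed that a Pollicott–Ruelle resonance $s$ generates another one, $s\mu$, with a shifted eigenstate, and gave on this basis a heuristic account of the drift. The existence of the resonances was assumed, and a spectral explanation of the spreading was left open. The regime $\mu\approx1$ was studied further in [4].

The closest rigorous result is due to Chernov and Dolgopyat [5]. They proved that the distribution of $X_t/t$ converges along sequences of times for which the fractional part of $\ln t/\ln\mu$ converges. The resulting oscillations of the drift were observed in [6]. As we understand it, their proof treats the channel as a small perturbation of the periodic one, using [7], although the statement is quoted in [6] for all admissible parameters. In either reading, the theorem concerns one-time distributions and gives no rate.

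Here we make no smallness assumption on $\mu-1$. We approximate the whole trajectory, with bounded error, by a self-similar one. This gives a power-law rate of convergence. We also prove that the limit laws are absolutely continuous, so that the spreading is ballistic. The spectrum behind both drift and spreading is that of a renormalized evolution operator, for which we establish a gap.

We use the local theory of dispersing billiards and its standard pairs [8]. The sign of the drift comes from an identity of Evans–Searles type [9], in the spirit of Ruelle's positivity of entropy production [10]. The idea of a distance contracted by a coupling is taken from the theory of Markov processes [11].

Section II defines the model and states the results. Section III shows that particles escape towards the large cells. The operator and its spectrum are the subject of Sec. IV, and the transport properties are deduced in Sec. V. Section VI concludes. Appendix A checks that the local theory applies at every $\mu$.

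## II. SELF-SIMILAR BILLIARDS

### A. Definition of the Model

A particle moves at unit speed in a planar wedge of half-angle less than $\pi/2$, with reflecting walls and apex at the origin. The wedge contains convex scatterers with $C^4$ boundaries of positive curvature. Their collection is invariant under $q\mapsto\mu q$ and finite modulo this dilation. Each scatterer either lies inside the wedge or is cut in half by a wall about which it is symmetric.

Gluing two copies of the wedge along the walls gives a flat cone with whole scatterers and no walls, and we work on this cone. We assume that the scatterers are disjoint and that the *horizon is finite*: every ray from the apex meets the interior of a scatterer. The five-disk channel of [3] is of this type, the case $\mu<1$ being its mirror image.

We write $q(t)$ for the position and $X_t\ge0$ for its abscissa along the axis of the wedge. The constants $c,C>0$ and $\vartheta\in(0,1)$ may change from line to line.

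### B. Poincaré Map

Choose one scatterer in each orbit of the dilation. These form cell $0$, and their images under $\mu^I$ form cell $I$. A collision is a pair $(\xi,I)\in M\times\mathbb Z$, where $M$ is the collision space of cell $0$. On each scatterer $\xi=(\theta,\varphi)$, with $\theta$ the direction of the normal and $\varphi$ the angle of reflection. The dynamics reads
$$(\xi,I)\mapsto(T\xi,\;I+a(\xi)),$$
and $I_n$ is the cell of the $n$th collision.

Every half-line on the cone is radial or asymptotically parallel to a radial ray, so it enters a scatterer. By compactness, $|a|\le a_0$ for some integer $a_0\geq1$, and flights from cell $I$ have lengths between $c\mu^I$ and $C\mu^I$.

Let $m\propto\cos\varphi\,dr\,d\varphi$ be the Liouville probability measure on $M$, where $r$ is arc length. The measure $\tilde m$ equal to $\mu^Im$ on cell $I$ is invariant.

We cut $M$ into *strips* along the lines $\varphi=0$ and $\varphi=\pm(\pi/2-k^{-2})$, $k\ge k_0$, with $k_0$ large. The *symbol* of $\xi$ records the scatterers and strips of $\xi$ and $T\xi$, the jump $a(\xi)$, and the homotopy class of the flight among the scatterers. The *itinerary* of $\xi$ is the sequence $\omega_0\omega_1\cdots$ of the symbols of $\xi,T\xi,\dots$

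### C. Evolution of Statistical Ensembles

A *standard pair* $\ell=(W,\rho)$ consists of a curve and a probability density on it. The curve $W$ lies in one strip, has bounded curvature, and satisfies $1\le d\varphi/d\theta\le C$. The function $\ln\rho$ is Hölder continuous with exponent $1/3$ and bounded constant. We close this class under the operation (a) below, which only enlarges the constants.

We choose the unit of length in $M$ so that $|W|\le1$. Then $\rho\le C/|W|$, and $\cos\varphi\ge c|W|$ on $W$. We write $P_\ell$ for the law of the itinerary and $\langle\cdot\rangle_\ell$ for averages, with $I_0=0$.

The following facts are classical for compact dispersing tables [8]. Appendix A checks that their proofs apply to ours.

**Proposition 1.** *There are $\Lambda>1$ and $\vartheta_0<1$ for which the following holds.*

**(a)** *Conditioning $\ell$ on $\omega_0\cdots\omega_{n-1}$ and applying $T^n$ gives a standard pair $\ell_n=(W_n,\rho_n)$.*

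**(b)** *If $\xi,\xi'$ share $n$ symbols, then $\operatorname{dist}(T^j\xi,T^j\xi')\le C\Lambda^{-\min(j,n-j)}$ for $0\le j\le n$. Points with the same itinerary form a stable manifold, which is a decreasing curve uniformly transverse to standard curves. Two trajectories leaving cell $I$ with the same itinerary stay within distance $C\mu^I$ forever.*

**(c)** *If $r_n$ is the distance from $T^n\xi$ to the ends of $W_n$, then*
$$P_\ell(r_n<\varepsilon)\le C\varepsilon\,(\vartheta_0^n|W|^{-1}+1),\qquad \langle|W_n|^{-1}\rangle_\ell\le C(\vartheta_0^n|W|^{-1}+1).$$

**(d)** *If $r^s$ is the distance from $\xi$ to the ends of its stable manifold, then $P_\ell(r^s<\varepsilon)\le C\varepsilon/|W|$.*

**(e)** *The holonomy $h$ along stable manifolds between two standard curves is absolutely continuous. Its Jacobian satisfies $|\ln Jh(\xi)|\le C(d_1^{1/3}+d_2)$, where $d_1$ is the distance from $\xi$ to $h\xi$ and $d_2$ is the angle between the tangents at these points. If $\xi,\xi'$ share $n$ symbols, then $|\ln Jh(\xi)-\ln Jh(\xi')|\le C\vartheta_0^n$.*

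**(f)** *Suppose a function on $M\times\mathbb Z$ agrees almost everywhere with a function of the future sequence of scatterers, and also with a function of the past sequence. Then it is almost everywhere constant on the collision space of each scatterer.*

Set $V(\ell)=|W|^{-1/4}\ge1$. By (c) and Jensen's inequality,
$$\langle V^j(\ell_n)\rangle_\ell\le C\big(\vartheta_0^{jn/4}V^j(\ell)+1\big),\qquad j\le4. \tag{1}$$

A *regular ensemble* is a mixture of standard pairs in cell $0$ with $\langle V\rangle<\infty$. Every Lipschitz density in $(\theta,\varphi)$ is regular, in particular $m$. To see this, slice its superlevel sets by lines of slope one and by the strips. The mean number of pieces produced by the superlevel sets is bounded by the variation of the density, and the strips contribute $\sum_k k^{-9/4}<\infty$ to $\langle V\rangle$.

### D. Transport Properties

**Theorem.** *For every $\mu>1$ and every table as in Sec. II A, there are integers $N,p\ge1$ and an exponent $\delta\in(0,1]$ with the following property. For any regular ensemble, $q(t)$ can be constructed on the same probability space as a process $Y(t)$, $t\geq0$, such that:*

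1. *$Y(0)=0$, and for $t>0$ the path $Y$ is a billiard trajectory that avoids the apex. The processes $Y(\mu^pt)$ and $\mu^pY(t)$ have the same law.*
2. *The error $S=\sup_{t\ge0}|q(t)-Y(t)|$ satisfies $\langle S^\delta\rangle<\infty$.*
3. *For every $t>0$, the abscissa $Y_1(t)$ has an absolutely continuous law.*
4. *The law of $Y$ depends on the ensemble only through the averages of $N$ fixed functions.*

*One may take any $\delta\in(0,1]$ with $\delta<\ln(1/\lambda)/\ln\mu$, where $\lambda<1$ is defined in Property 1.*

**Corollary.** *For Lipschitz $f$ and $t\to\infty$,*
$$\langle f(X_t/t)\rangle=\langle f(Y_1(t)/t)\rangle+O(t^{-\delta}).$$
*In particular,*
$$\langle X\rangle_t=t\,v(\ln t)+O(t^{1-\delta}),\qquad \langle\Delta X^2\rangle_t=t^2\sigma^2(\ln t)+O(t^{2-\delta}),$$
*where $v$ and $\sigma^2$ are continuous, strictly positive, and periodic with period $p\ln\mu$.*

Whenever the conclusion of [5] holds, the law of $Y_1(t)/t$ has period $\ln\mu$ in $\ln t$. The Corollary then holds with $p=1$.

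## III. ESCAPE TOWARDS THE LARGE CELLS

Dilation gives $\mu^{-k}m(I_n=k)=\tilde m(I_0=-k,\,I_n=0)$. Summing over $k$ and using the invariance of $\tilde m$, we obtain
$$\langle\mu^{-I_n}\rangle_m=1. \tag{2}$$
Thus particles rarely go far towards the apex. We first show that they do not stay at bounded scales either.

**Lemma 1.** *The numbers $\epsilon_n=\langle\mu^{-I_n/2}\rangle_m$ satisfy $\liminf_n\epsilon_n=0$.*

*Proof.* Let $f$ be the indicator of the cells $|I|\le k$. Its forward and backward time averages converge, almost everywhere and in $L^2(\tilde m)$, to the same invariant function $\bar f$. By (f), $\bar f$ is constant on each scatterer.

Invariance makes these constants equal for any two scatterers joined by an open set of flights. Since the table is connected, all of them are equal. Since $\tilde m$ is infinite, $\bar f=0$. Hence $m(|I_n|\le k)\to0$ in the Cesàro sense.

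Splitting according to $|I_n|\le k$, $I_n>k$ and $I_n<-k$, and using (2) in the last case, gives
$$\epsilon_n\le\mu^{k/2}m(|I_n|\le k)+2\mu^{-k/2}.$$
As $k$ is arbitrary, the lemma follows. ∎

Next we transfer estimates from $m$ to standard pairs.

**Lemma 2.** *For any measurable set $A$ of itineraries, $P_\ell(A)\le C|W|^{-2}m(A)^{1/2}$.*

*Proof.* Let $W^{(s)}$ be the translate of $W$ by $s$ in $\theta$, with $0\le s\le c\varepsilon$. By (d), outside a subset of $W$ of length $C\varepsilon$, the stable manifold of each point crosses every $W^{(s)}$. By (e),
$$|A\cap W^{(s)}|\ge c\,(|A\cap W|-C\varepsilon).$$
Integrating over $s$ and using $\cos\varphi\ge c|W|$ gives $m(A)\ge c\,\varepsilon|W|\,(|A\cap W|-C\varepsilon)$. Take $\varepsilon=m(A)^{1/2}$, or $\varepsilon\to0$ if $m(A)=0$, and use $\rho\le C/|W|$. ∎

**Proposition 2.** *There is $z>0$ such that, for all $\ell$, $n\ge0$ and $j\in\mathbb Z$,*
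$$P_\ell(I_n\le j)\le C\vartheta^n\mu^{zj}V(\ell). \tag{3}$$

*Proof.* Fix $0<z\le1/32$ with $\mu^{za_0}\vartheta_0^{1/4}<1$. Lemma 2 and Markov's inequality give
$$P_\ell(\mu^{-I_n/2}>u)\le C|W|^{-2}(\epsilon_n/u)^{1/2}.$$
Integrating this tail yields $\langle\mu^{-2zI_n}\rangle_\ell\le C(\epsilon_n|W|^{-4})^{4z}$. Together with $|I_n|\le a_0n$, this gives
$$\langle\mu^{-2zI_n}\rangle_\ell^{1/2}\le\min\{C\epsilon_n^{2z}V(\ell),\ \mu^{za_0n}\}.$$
By the Cauchy–Schwarz inequality and (1),
$$\langle\mu^{-zI_n}V(\ell_n)\rangle_\ell\le\langle\mu^{-2zI_n}\rangle_\ell^{1/2}\;C\big(\vartheta_0^{n/4}V(\ell)+1\big)\le C\big(\mu^{za_0n}\vartheta_0^{n/4}+\epsilon_n^{2z}\big)V(\ell).$$
By Lemma 1, there is an $n$ for which the right side is at most $V(\ell)/2$ for all $\ell$. Iterating with (a) gives $\langle\mu^{-zI_n}V(\ell_n)\rangle_\ell\le C\vartheta^nV(\ell)$ for all $n$, which implies (3). ∎

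## IV. A RENORMALIZED EVOLUTION OPERATOR

### A. Definition of the Operator

A *state* is a pair $x=(\ell,i)$, meaning the standard pair $\ell$ placed in cell $i$, with $0\le i<a_0$. We write $V(x)=V(\ell)$ and $P_x=P_\ell$. Let
$$n_k=\min\{n: I_n\ge k\},\qquad x_k=(\ell_{n_k},\,I_{n_k}-k).$$
By (3), $n_k$ is almost surely finite. Also $n_k\ge k/a_0-1$.

By (a), $(x_k)$ is a Markov chain. Its $k$th step is determined by the *block* $\omega_{n_{k-1}}\cdots\omega_{n_k-1}$, which may be empty. We define
$$(Ru)(x)=\langle u(x_1)\rangle_x .$$
Thus $R$ lets the ensemble run until it reaches the next cell, and then shrinks the table by $\mu$.

**Lemma 3.** *For $U=V$ and $U=V^2$, we have $R^kU\le C(\vartheta^kU+1)$. For a regular ensemble, the time $t_k$ of collision $n_k$ satisfies, for every $r\ge1$,*
$$\langle(n_k-n_{k-1})^r\rangle\le C_r,\qquad\langle t_k^r\rangle\le C_r\mu^{rk}. \tag{4}$$

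*Proof.* By (3), $P_x(n_k=n)\le C\vartheta^n\mu^{zk}V(x)$. The Cauchy–Schwarz inequality and (1) give
$$R^kU\le\sum_{n\ge k/a_0-1}C(\vartheta_0^{n/4}U+1)\,P_x(n_k=n)^{1/2}\le C\vartheta_0^{k/4a_0}U+C_kV^{1/2}.$$
For a fixed large $k$ this is at most $U/2+C$, and for smaller $k$ it is at most $CU$. Iteration proves the first claim.

Next, (3) gives $\langle n_1^r\rangle_x\le C_rV(x)$. Since $\langle V(x_{k-1})\rangle\le C$, the first bound in (4) follows. The second follows from $t_k\le C\sum_{j\le k}\mu^j(n_j-n_{j-1})$ and Minkowski's inequality. ∎

### B. Loss of Memory

Let $\|P-P'\|$ denote total variation distance. The next lemma says that two ensembles which have followed a long common itinerary have nearly the same future.

**Lemma 4.** *Let $P=P_\ell$ and $P'=P_{\ell'}$. Let $\mathcal W$ be a set of words of length at least $n$, none of which is a prefix of another. Then*
$$\beta:=\sum_{w\in\mathcal W}\min\{P(w),P'(w)\}\,\|P(\cdot|w)-P'(\cdot|w)\|$$
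*satisfies $\beta\le2\|P-P'\|$ and $\beta\le C\vartheta^n(|W|^{-1}+|W'|^{-1})$.*

*Proof.* For the first bound, note that in $L^1$ norms $P(w)\|P(\cdot|w)-P'(\cdot|w)\|_{L^1}\le2\|(P-P')|_w\|_{L^1}$, and sum over $w$.

For the second, put $j=\lfloor n/2\rfloor$ and consider a word $w$ charged by both laws. Let $\Gamma_w\subset W_j$ and $\Gamma'_w\subset W'_j$ be the images under $T^j$ of the points whose itinerary begins with $w$. By (b), $\Gamma_w\cup\Gamma'_w$ has diameter at most $\eta=C\Lambda^{-j}$.

Call $w$ *bad* if $\Gamma_w$ comes within $C_1\eta$ of an end of $W_j$, or $\Gamma'_w$ within $C_1\eta$ of an end of $W'_j$. By (c), the bad words contribute at most $C\eta(|W|^{-1}+|W'|^{-1})$ to $\beta$.

Now let $w$ be good. Let $K_w\subset\Gamma_w$ consist of the points whose stable manifold meets $W'_j$. The intersection point has the same itinerary, so it belongs to $\Gamma'_w$. Hence $K'_w=h(K_w)$ is exactly the set of points of $\Gamma'_w$ whose stable manifold meets $W_j$.

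By transversality, for suitable constants $C_1$ and $C_2$, the sets $K_w$ and $K'_w$ contain all points of $\Gamma_w$ and $\Gamma'_w$ with $r^s\ge C_2\eta$. Applying (d) to $\ell_j$ and then (c), we get
$$\sum_{w\text{ good}}P(w)P(K_w^c|w)\le C\eta\,\langle|W_j|^{-1}\rangle_\ell\le C\eta|W|^{-1},$$
and likewise for $P'$.

On $K_w$ and $K'_w$, the logarithms of the densities oscillate by at most $C\eta^{1/3}$. By (e), $\ln Jh$ oscillates by at most $C\vartheta_0^{n-j}$. The itinerary laws conditioned on $K_w$ and on $K'_w$ therefore differ by at most $C\vartheta^n$, and
$$\|P(\cdot|w)-P'(\cdot|w)\|\le P(K_w^c|w)+P'(K_w'^{\,c}|w)+C\vartheta^n .$$
Summing over the good words completes the proof. ∎

Take two states $x,x'$ with the same index $i$. Run the two chains together, drawing at each step the two blocks from a maximal coupling of their laws. Let $\tau\in\{1,2,\dots,\infty\}$ be the first step at which the blocks differ, and continue the chains independently afterwards. Writing $\mathbb P$ and $\mathbb E$ for this coupling, define
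$$d(x,x')=\mathbb E\big[\kappa^\tau\,(V(x_\tau)+V(x'_\tau));\ \tau<\infty\big],$$
where $\kappa>1$ is fixed below. Then
$$\|P_x-P_{x'}\|\le\mathbb P(\tau<\infty)\le d(x,x'). \tag{5}$$
Conditioning on the first step gives
$$\kappa^{-1}d(x,x')=\mathbb E[V(x_1)+V(x_1');\tau=1]+\mathbb E[d(x_1,x_1');\tau>1]. \tag{6}$$

**Lemma 5.** *For $\kappa$ close enough to $1$, every set $\{V\le K\}$ has a finite $\varepsilon$-net for $d$, for every $\varepsilon>0$.*

*Proof.* Apply Lemma 4 to the words formed by the first $k$ blocks, whose lengths are at least $k/a_0-1$. For $V(x),V(x')\le K$, it gives
$$\mathbb P(\tau=k+1)\le\min\{2\|P_x-P_{x'}\|,\ C_K\vartheta^k\}.$$
By the Cauchy–Schwarz inequality and Lemma 3,
$$d(x,x')\le C_K\sum_k\kappa^k\,\mathbb P(\tau=k)^{1/2}\le C_K\|P_x-P_{x'}\|^{1/4},$$
provided $\kappa\vartheta^{1/4}<1$. This condition does not involve $K$.

It remains to find finite nets in total variation. Curves with $V\le K$ lie in finitely many strips. By the Arzelà–Ascoli theorem, these curves are totally bounded in $C^1$ and their densities in $C^0$. For two close pairs in the same strip, (d) shows that the holonomy matches all but a small mass, and (e) shows that its Jacobian is close to one. Their itinerary laws are thus uniformly close. ∎

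### C. Two Properties of the Spectrum

For a Borel function $u$ of the state, set $\|u\|_j=\sup|u|/V^j$. Let $\operatorname{Lip}u$ be the least $L$ such that $|u(x)-u(x')|\le L\,d(x,x')$ for all states with the same index. We denote by $\mathcal B$ the Banach space with norm
$$\|u\|=\|u\|_1+\operatorname{Lip}u .$$

**Property 1 (spectral gap).** *The operator $R$ is power bounded and quasi-compact on $\mathcal B$. Its eigenvectors with eigenvalues of modulus one span a space $E$ of finite dimension $N\ge1$. If $\Pi$ is the spectral projection on $E$, then $R(1-\Pi)$ has spectral radius $\lambda<1$.*

*Proof.* Using the coupling and (6),
$$|Ru(x)-Ru(x')|\le\|u\|_1\,\mathbb E[V(x_1)+V(x'_1);\tau=1]+\operatorname{Lip}u\;\mathbb E[d(x_1,x_1');\tau>1],$$
so that $\operatorname{Lip}Ru\le\kappa^{-1}\max\{\|u\|_1,\operatorname{Lip}u\}$. By iteration,
$$\operatorname{Lip}R^ku\le\max\Big\{\kappa^{-k}\operatorname{Lip}u,\ \max_{j<k}\kappa^{j-k}\|R^ju\|_1\Big\}. \tag{7}$$
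Lemma 3 shows that the powers of $R$ are bounded for $\|\cdot\|_1$ and $\|\cdot\|_2$. By (7) they are bounded on $\mathcal B$.

For any $K\geq 1$ we have $|u|\le\|u\|_1V\mathbf 1_{V>K}+K^2\|u\|_2$. By the Cauchy–Schwarz inequality and Lemma 3,
$$R^j(V\mathbf 1_{V>K})\le C(\vartheta^jV+1)\,P_x(V(x_j)>K)^{1/2}\le C(\vartheta^j+K^{-1/2})V .$$
Thus $\|R^ju\|_1\le C(\vartheta^j+K^{-1/2})\|u\|_1+K^2\|u\|_2$. Inserting this in (7), and taking $k$ and $K$ large, we obtain
$$\|R^ku\|\le\tfrac12\|u\|+C\|u\|_2 . \tag{8}$$

The unit ball of $\mathcal B$ is totally bounded for $\|\cdot\|_2$. Indeed, $|u|/V^2\le1/K$ on $\{V>K\}$, and on $\{V\le K\}$ the function $u$ is determined within $\varepsilon$ by its values on the net of Lemma 5.

Hennion's theorem [12] states that an inequality of the form (8), with a weaker norm in which the unit ball is totally bounded, forces the essential spectral radius to be at most $2^{-1/k}$. Power boundedness excludes spectrum outside the unit disk and Jordan blocks on its boundary. Finally, $R1=1$ gives $N\ge1$. ∎

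**Property 2 (peripheral eigenstates).** *The space $E$ has a basis of nonnegative functions whose rays are permuted by $R$. If $p$ is the order of this permutation, then $R^p\Pi=\Pi$. Hence, for every $\lambda_1\in(\lambda,1)$,*
$$\|R^{k+p}-R^k\|\le C\lambda_1^k . \tag{9}$$

*Proof.* Choose $k_i\to\infty$ such that the $k_i$th powers of all eigenvalues of modulus one tend to $1$. Then $R^{k_i}\to\Pi$, so $\Pi$ is positive. For real $u\in E$, the function $\Pi|u|$ is the least element of $E$ above both $u$ and $-u$. The real part of $E$ is therefore a finite-dimensional Archimedean vector lattice, hence order isomorphic to $\mathbb R^N$ [13].

On $E$, both $R$ and its inverse $\lim R^{k_i-1}$ are positive. So $R$ permutes the $N$ extreme rays of the positive cone. Then $R^p$ is diagonal on $E$ with positive entries of modulus one, and is the identity there. ∎

## V. FROM THE SPECTRUM TO THE DRIFT AND SPREADING

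### A. The Self-Similar Trajectory

Let $Z_k=(I_{n_k}-k,\ \omega_{n_k}\omega_{n_k+1}\cdots)$ describe the future after the first passage to level $k$. For a measurable set $A$, the function $u_A(x)=P_x(Z_0\in A)$ has $\|u_A\|\le2$ by (5). Moreover $R^ku_A(x)=P_x(Z_k\in A)$. For a regular ensemble, (9) therefore gives
$$\|\operatorname{Law}Z_{k+p}-\operatorname{Law}Z_k\|\le C\lambda_1^k. \tag{10}$$

Let $q'$ have the law of $t\mapsto\mu^{-p}q(\mu^pt)$, and let $t'_k$ be its first passage times. It starts in cell $-p$, and its future after level $k$ has the law of $Z_{k+p}$.

We use Goldstein's theorem [14]. It states that two random sequences can be coupled so that, for every $k$, the probability that they differ at some index $\geq k$ equals the total variation distance between the laws of their tails from $k$ on. Apply it to the sequences formed by the indices $I_{n_k}-k$ and the following blocks. By (10), we obtain a coupling of $q$ and $q'$ and a random level $k_*$, with
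$$\mathbb P(k_*>k)\le C\lambda_1^k,$$
after which both trajectories start from the same cell and have the same itinerary.

By (b), $|q(t_{k_*}+s)-q'(t'_{k_*}+s)|\le C\mu^{k_*}$ for all $s\ge0$. Both speeds equal one, so
$$S_0:=\sup_t|q(t)-q'(t)|\le C(\mu^{k_*}+t_{k_*}+t'_{k_*}).$$
For $\varepsilon>0$, (4) then gives
$$\mathbb P\big(S_0>C\mu^{(1+\varepsilon)k}\big)\le C\lambda_1^k+C_r\mu^{-\varepsilon rk}.$$
Taking $\lambda_1$ close to $\lambda$, $\varepsilon$ small and $r$ large, we find $\langle S_0^\delta\rangle<\infty$ for every $\delta$ allowed in the Theorem.

Now construct $q^{(0)}=q,\ q^{(1)},\ q^{(2)},\dots$ so that each pair $(q^{(j)},q^{(j+1)})$ has the law of $(q,q')$ rescaled by $\mu^{-pj}$ in space and time. This is possible because the marginals match. Since $\delta\le1$,
$$\Big\langle\Big(\sum_j\sup_t|q^{(j)}-q^{(j+1)}|\Big)^\delta\Big\rangle\le\langle S_0^\delta\rangle\sum_j\mu^{-pj\delta}<\infty .$$
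Hence $q^{(j)}$ converges almost surely, uniformly on $[0,\infty)$, to a process $Y$ with $Y(0)=0$ that satisfies part 2. Rescaling by $\mu^{-p}$ maps the law of $q^{(j)}$ to that of $q^{(j+1)}$. It therefore fixes the law of $Y$.

For part 4, suppose that two regular ensembles give the same averages to a basis of $E$. By Property 1, their laws of $Z_k$ differ by $O(\lambda_1^k)$. The same coupling keeps their trajectories at bounded distance, so their rescaled limits have the same law.

### B. Ballistic Spreading

We now prove part 3. Shift the launching times along each initial curve, by a bounded amount, so that the particles form a wave front orthogonal to their velocities. The flow preserves this property. The new abscissa $\tilde X_t$ differs from $X_t$ by at most a constant.

We claim that for every $\eta>0$, all large $t$, and every Borel set $A\subset\mathbb R$ of Lebesgue measure $|A|$,
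$$\mathbb P(\tilde X_t/t\in A)\le\eta+C_\eta|A|^{1/2}. \tag{11}$$

Let $n$ be the index of the last collision before $t$. We discard three events, each of probability at most $\eta/3$.

1. Choose $k$ with $\varepsilon t/\mu<\mu^k\le\varepsilon t$, where $\varepsilon=\varepsilon(\eta)$ is small. By (4), we may assume $t_k<t/2$, so that $n\ge n_k$.
2. For some $k_1=k_1(\varepsilon)$, the cells from $k+k_1$ on are out of reach at time $t$. By (4), we may assume $n\le n_k+J$, with $J=J(\eta)$.
3. By Lemma 3 and (1), $\langle V(\ell_{n_k+j})\rangle\le C$. We may thus assume $|W_{n_k+j}|\ge\varepsilon'$ for all $0\le j\le J$, with $\varepsilon'=\varepsilon'(\eta)>0$.

Fix $j\le J$. Condition on the initial pair and on the symbols that determine $W_{n_k+j}$, and suppose that this curve has length at least $\varepsilon'$. Parametrize it by the outgoing direction $\psi=\theta+\varphi$. The conditional density of $\psi$ is at most $C/\varepsilon'$.

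Along a wave front, the collision time varies at rate $\pm\sin\varphi$ per unit arc length. This rate has constant sign in a strip, so the particles that have left the scatterer by time $t$ form an interval.

Continue these particles along straight lines, in the unfolded plane, up to time $t$. They form a curve $Q(\psi)$ orthogonal to the direction $\psi$, with radius of curvature
$$\varrho\ge c\,\mu^{k-a_0J}\cos\varphi\ge c_\eta t .$$
If no further collision has occurred, then $\tilde X_t=Q(\psi)\cdot e$, where $e$ is one of a bounded number of images of the axis under reflections in the walls. For each such $e$, of direction $\psi_e$,
$$\frac{d}{d\psi}\,(Q\cdot e)=\pm\varrho\sin(\psi-\psi_e).$$

The set where $|\sin(\psi-\psi_e)|<|A|^{1/2}$ has measure at most $C|A|^{1/2}$. Its complement consists of a bounded number of intervals. On each of them, $Q\cdot e/t$ is monotone with slope at least $c_\eta|A|^{1/2}$ in absolute value. Hence $\{\psi:Q\cdot e/t\in A\}$ has measure at most $C_\eta|A|^{1/2}$. Summing over $e$ and $j$ proves (11).

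Fix $t_0>0$ and let $t=\mu^{pj}t_0\to\infty$. Then $\tilde X_t/t$ converges in law to $Y_1(t_0)/t_0$, so (11) holds for this limit whenever $A$ is open. By outer regularity, every null set has probability at most $\eta$. Since $\eta$ is arbitrary, part 3 follows.

### C. Liouvillian Interpretation and the Drift

It remains to show that $Y$ is a billiard trajectory. Sum (3) over $n$ and use $\langle V(x_k)\rangle\le C$. The probability that $q$ visits a cell of index at most $k-j$ after reaching level $k$ is then at most $C\mu^{-zj}$.

Consequently, for fixed $b>0$ and all large $i$, the path $q^{(i)}$ goes beyond distance $b$ from the apex and later comes within distance $\varepsilon b$ with probability at most $C\varepsilon^z$. This event is open in the uniform topology, so the bound passes to $Y$. Thus $Y$ never returns to the apex after leaving it. By part 3 it is away from the apex at all positive rational times, hence at all $t>0$.

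Away from the apex, the billiard flow on the cone is continuous, including at tangencies. A uniform limit of billiard trajectories is therefore a billiard trajectory. This completes the proof of the Theorem. ∎

The phase-space law of $Y$ at time $t$ is thus a measure solution of the Liouville equation. Evolving it from $t$ to $\mu^pt$ has the same effect as dilating it by $\mu^p$. The drift and the spreading are the first two moments of this solution.

*Proof of the Corollary.* For $t\ge1$, the ratios $X_t/t$ and $Y_1(t)/t$ are bounded, and
$$\big\langle|X_t-Y_1(t)|\big\rangle/t\le C\langle\min(1,S/t)\rangle\le C\langle S^\delta\rangle\,t^{-\delta}.$$
This gives the error terms, with
$$v(\ln t)=\langle Y_1(t)\rangle/t,\qquad\sigma^2(\ln t)=\operatorname{Var}Y_1(t)/t^2 .$$
These functions are periodic by part 1, and continuous because $Y$ has unit speed. They are strictly positive because $Y_1(t)$ is nonnegative and has no atoms. ∎

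## VI. CONCLUSIONS

We have proved the linear drift and ballistic spreading observed in [3], with log-periodic prefactors, for every scaling factor compatible with disjoint scatterers and a finite horizon. Both follow from the spectrum of the renormalized operator $R$. Its peripheral eigenstates determine the self-similar trajectory that the particle follows, and its gap bounds the rate at which the initial condition is forgotten.

Some questions remain open. We have not determined $N$ and $p$ far from $\mu=1$, and we do not exclude values larger than one there. We have not computed $v$ as a function of $\mu$, nor shown that it is nonconstant in $\ln t$. Finally, our results do not require Pollicott–Ruelle resonances of the flow and do not establish that these exist.

## APPENDIX A: SCALE-FREE FORM OF THE LOCAL ESTIMATES

For compact tables, the ingredients of Proposition 1 are proved in [8]:

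- cones, curvature bounds and stable manifolds in Chap. 4;
- distortion bounds and holonomy in Secs. 5.6–5.8;
- growth lemmas and sizes of stable manifolds in Secs. 5.9–5.12 and 7.4;
- Sinai's fundamental theorem and the Hopf chains that give (f) in Sec. 5.13 and Chap. 6.

Hopf chains were used on unbounded tables in [15]. These arguments are local and do not use mixing. Their inputs are uniform bounds for a single collision, geometric decay of errors along orbits, and the one-step expansion estimate. We check each of them. Hyperbolicity in conformally periodic geometries goes back to Wojtkowski [16].

**Single collisions.** In units of $\mu^I$, the curvature $\mathcal K$ of the scatterers, its derivatives, and the flight length $L$ obey the same bounds as in a compact table. The singularities have the same local structure. The change of unit $\mu^{a(\xi)}$ is bounded and is constant on each domain of continuity, so it creates no distortion.

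**Decay of errors.** We must check that repeated changes of unit cannot overcome hyperbolicity when $\mu$ is large. The radius of curvature $\varrho$ of a dispersing front increases by $L$ in a flight. At a collision it obeys
$$1/\varrho^+=1/\varrho^-+2\mathcal K/\cos\varphi .$$
The Euclidean width of an infinitesimal front changes only in flights, by a factor $J_1$. Its angular opening changes only at collisions, by a factor $J_2$. These factors are
$$J_1=1+\frac{L}{\varrho^+}\ge1+2\mathcal KL,\qquad J_2=1+\frac{2\mathcal K\varrho^-}{\cos\varphi}\ge1+\frac{2\mathcal KL}{\cos\varphi}.$$
The product $\mathcal KL$ is scale invariant. Both factors are therefore at least $\Lambda=1+2\min\mathcal KL>1$, whatever the value of $\mu$. Here $\mathcal K$ is taken at either end of the flight.

Just before a collision in cell $I$, $\varrho^-$ is comparable to $\mu^I$. Dividing by $\varrho^-$ thus amounts to using the local unit. Over one collision and one flight, the formulas above give the following.

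- Lengths of unstable curves, measured by $d\psi=d\theta+d\varphi$, are multiplied by $J_2$. This metric is uniformly equivalent to the Euclidean one on such curves.
- For two fronts along the same ray, the relative difference $|\varrho-\varrho'|/\varrho$ is divided by $J_1J_2'$, where the prime refers to the second front.
- The quantity $\varrho^{-1}d\varrho/d\psi$, which controls the curvature of unstable curves, is divided by $J_1J_2^2$, up to a bounded additive term.

These three recursions underlie the distortion, holonomy and curvature bounds, and all have uniform geometric rates. Time reversal gives the corresponding statements for stable curves.

**One-step expansion.** The metric $d\psi$ is the adapted metric of [8], and $J_2\ge\max(\Lambda,\,c/\cos\varphi)$. Ignore for the moment the cut $\varphi=0$. The image of a short curve has at most one component away from the grazing strips, and a bounded number in each grazing strip. The inverse expansion factors of the components therefore sum to at most $\vartheta_1=\Lambda^{-1}+C/k_0<1$.

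The extra cut splits each component of the $n$th image into at most $n+1$ pieces. Since $(n+1)\vartheta_1^n<1$ for large $n$, the estimate holds for a fixed power of $T$. This suffices for (c) and (d).

**Symbols.** The cut $\varphi=0$ ensures that the rays of a standard curve span an angle less than $\pi$. If two of them have the same symbol, no scatterer lies between them. By convexity and the monotonicity of $\varphi$, all intermediate rays then have that symbol too. Conditioning thus leaves a single curve, as stated in (a).

For (b), join two flights with the same symbol by a pencil of rays. If the pencil diverges on arrival, its opening grows by at least $\Lambda$ at each later collision after the first, for as long as the symbols agree. Otherwise the same holds backward in time. Openings are bounded, so the directions of the $j$th flights differ by at most $C\Lambda^{-\min(j,n-j)}$. The incoming and outgoing directions determine $(\theta,\varphi)$, which gives the first claim.

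Finally, two points of cell $I$ on one stable manifold lie on a common converging front, after a time shift of at most $C\mu^I$. The Euclidean length of that front never increases, because $J_1\ge1$ for the reversed motion. This gives the last claim of (b).
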